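\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{a4wide,amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{corol}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defin}[thm]{Definition}

\newcommand{\cO}{\mathcal O}
\newcommand{\PP}{\mathbb P}
\newcommand{\C}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\M}{\mathfrak M}
\newcommand{\fs}{\mathfrak s}
\newcommand{\END}{\mathcal End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title[Quasi-projectivity of moduli of framed sheaves]{Framed sheaves on projective surfaces:\\ the range of quasi-projectivity}
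\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14D20; 14D22; 14J60}
\keywords{Framed sheaves, moduli spaces, boundedness, algebraic spaces}

\begin{abstract}
Bruzzo and Markushevich proved that torsion-free sheaves on a projective surface with a good framing along a big and nef curve have quasi-projective fine moduli spaces. We extend their theorem to curves that are not big, and replace their bound on the instability of the framing bundle by the optimal one. For trivial framings we determine exactly which effective divisors, possibly reducible or nonreduced, give quasi-projective moduli spaces. We also decide when the moduli schemes constructed by Nevins are quasi-projective. Finally, we show that the theorem does not extend to all simplifying framing bundles: already on the projective plane, Lehn's separated algebraic space of framed bundles need not be a scheme.
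\end{abstract}

\maketitle

\section{Introduction}

A framed sheaf on a smooth projective surface $X$ is a torsion-free sheaf whose restriction to a curve $D$ is identified with a fixed vector bundle $F$. Framed sheaves are the algebraic counterpart of instantons on $X\setminus D$ with prescribed behaviour at infinity. For this purpose one wants a moduli space containing all of them, with no stability condition imposed.

Three general existence theorems are available. Lehn \cite{Lehn} obtained a separated algebraic space of framed bundles when $D$ supports a big and nef divisor and $F$ is \emph{simplifying}, which means that no nonzero map between two framed bundles vanishes along $D$. Nevins \cite{Nev1} obtained a scheme when $D$ is smooth and connected and $\Hom(F,F(-kD))=0$ for all $k\ge1$. Bruzzo and Markushevich \cite[Theorem 3.1]{BM} obtained a quasi-projective scheme when $D$ is big and nef and the slopes of the subsheaves of $F$ exceed that of $F$ by less than $D^2/\rk F$. Their method has since been carried over to orbifold surfaces \cite{BS}, to projective spaces \cite{CR} and to pure sheaves in higher dimension \cite{AKL}, with framing divisors that are big and nef or ample.

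In this paper we study how far quasi-projectivity really extends. Our existence result, Theorem \ref{main}, contains that of \cite{BM} and does not require $D$ to be big. For a smooth curve its slope condition is satisfied as soon as $\mu_{\max}(F)-\mu_{\min}(F)<D^2$, and also by every stable bundle when $D^2=0$. In two situations we obtain necessary and sufficient conditions (Corollaries \ref{trivial} and \ref{nevins}). The first is that of a trivial framing bundle of rank at least two on an arbitrary effective divisor. All the moduli spaces are then quasi-projective if and only if $D$ supports an effective nef divisor $P$ which has infinite order modulo $\Pic^0(X)$ on the part of $D$ underlying it. This is an arithmetic condition, and it holds for many curves of self-intersection zero. The second situation is that of Nevins' theorem. His schemes turn out to be separated and to be exhausted by quasi-projective open subschemes. We characterize the cases in which they are of finite type, using Faltings' theorem on subvarieties of abelian varieties.

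The strongest statement one could hope for is that Lehn's spaces are always quasi-projective. We disprove it (Theorem \ref{nonscheme}). On every smooth curve with $D^2>0$ and genus larger than $\max(1,h^1(\cO_X))$ there is a simplifying bundle whose moduli space is not even a scheme. This bundle has $\mu_{\max}-\mu_{\min}=D^2$, so our slope bound is sharp even among simplifying bundles. We do not give a necessary and sufficient condition valid for all pairs $(D,F)$.

Several ideas come from earlier work. The change of polarization in Proposition \ref{slope} is that of \cite{BM}. Restricting sections to a thickening of $D$ in order to map to a Grassmannian is due to Nevins \cite{Nev1}; we combine this with a gauge fixing in the style of Kuranishi. The joint use of the Bogomolov inequality and the Hodge index theorem is familiar from the theory of walls \cite[Section 4.C]{HLbook}. Proper actions of unipotent groups whose quotients are not schemes go back to Deveney and Finston \cite{DF}, and our counterexample is a phenomenon of the same kind. For the nonseparated spaces of simple bundles on a curve, the failure to be a scheme is studied in \cite{WZ}.

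Sections \ref{secbound} and \ref{secqp} prove the existence theorem, and Sections \ref{secunb} and \ref{secns} prove its sharpness. The last section contains examples.

We work over $\C$, and sheaves are coherent. Throughout, $X$ is a smooth connected projective surface, $D\neq0$ is an effective divisor on $X$, and $F$ is a vector bundle of rank $r\ge1$ on $D$. A \emph{component} of $D$ is an irreducible component with its reduced structure. Numerical equivalence is denoted by $\equiv$, and $N^1(X)$ is the real N\'eron--Severi space. Stability means slope stability. We say that a line bundle on $D$ \emph{extends} if it is the restriction of a line bundle on $X$.

\section{Framed sheaves}

\begin{defin}
A framed sheaf is a pair $(E,\phi)$, where $E$ is a torsion-free sheaf on $X$ and $\phi\colon E|_D\to F$ is an isomorphism. An isomorphism of framed sheaves is an isomorphism of sheaves commuting with the framings.
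\end{defin}

A local equation of $D$ is a nonzerodivisor on $E$, so $E$ is locally free along $D$. A saturated subsheaf $E'\subset E$ is reflexive near $D$, hence also locally free there. Since $E/E'$ is torsion-free, $E'|_D\to F$ is injective.

For $c\in H^*(X,\QQ)$, let $\M(F,c)$ be the stack of flat families of framed sheaves with Chern character $c$. It is affine and of finite type over an open substack of the stack of coherent sheaves. Hence it is algebraic and locally of finite type \cite[Th\'eor\`eme 4.6.2.1]{LMB}, and it is of finite type exactly when the underlying sheaves form a bounded family. When we say that $\M(F,c)$ is a scheme, we mean that this stack is representable. It is then a fine moduli space.

We first introduce the conditions on the divisor. By a \emph{nef divisor on $D$} we mean a nonzero effective nef divisor $P=\sum a_iC_i$ on $X$ such that the $C_i$ are components of $D$. We write $D_P$ for the largest subdivisor of $D$ with the same support as $P$.

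\begin{defin}\label{adm}
The divisor $D$ is good if there is a nef divisor $P$ on $D$ with $P^2>0$. It is admissible if there is a nef divisor $P$ on $D$ such that no line bundle $L$ on $X$ with $L\equiv tP$, $t\in\QQ\setminus\{0\}$, is trivial on $D_P$.
\end{defin}

The first notion is that of \cite{Lehn,BM}. The second says that $\cO(P)$ has infinite order in the cokernel of $\Pic^0(X)\to\Pic(D_P)$. A good divisor is admissible, since then $L\cdot P\ne0$. Note also that $D$ is good if $P\cdot D>0$ for some nef divisor $P$ on $D$. Indeed, if $C$ is a component with $P\cdot C>0$, then $nP+C$ is nef and has positive square for $n\gg0$.

We turn to the conditions on the framing bundle. For a vector bundle $F'$ of constant rank on $D$, put $\deg_PF'=\sum a_i\deg F'|_{C_i}$ and $\mu_P(F')=\deg_PF'/\rk F'$. For a quotient of two such bundles we define rank, degree and slope by additivity. For a sheaf $E$ on $X$ and a divisor $H$ we put $\mu_H(E)=c_1(E)\cdot H/\rk E$. Thus $\mu_P(E)=\mu_P(E|_D)$ if $E$ is locally free along $D$.

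\begin{defin}
The width of $F$ with respect to a nef divisor $P$ on $D$ is
$$w_P(F)=\sup\big(\mu_P(F')-\mu_P(F/F'')\big),$$
where $F'$ and $F''$ run through the locally free subsheaves of $F$ of constant rank different from $0$ and $r$. For $r=1$ we put $w_P(F)=-\infty$.
\end{defin}

An injection of free modules over an Artinian local ring splits, so $F'|_C\to F|_C$ is injective for each component $C$. The slopes $\mu_P(F')$ are therefore bounded above. If $D$ is smooth, irreducible and nef, then $w_D(F)\le\mu_{\max}(F)-\mu_{\min}(F)$, and $w_D(F)<0$ when $F$ is stable.

\begin{defin}
The bundle $F$ is simplifying if $\Hom(E,E'(-D))=0$ for all framed sheaves $E,E'$. It is strongly simplifying if, for each divisor $D'\ge D$ with the same support as $D$, every homomorphism $F\to F(-D')$ vanishes on at least one component of $D$.
\end{defin}

Passing to double duals shows that the first notion agrees with Lehn's, which involves only vector bundles. For integral $D$ the second is Nevins' condition
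\begin{equation}\label{nev}
\Hom(F,F(-kD))=0\quad\text{for all }k\ge1 .
\end{equation}
A strongly simplifying bundle is simplifying. Indeed, the vanishing orders of a nonzero map $E\to E'(-D)\subset E'$ along the components of $D$ define a divisor $D'\ge D$, and the induced map $F\to F(-D')$ is nonzero on every component.

The next lemma is due to Lehn in the locally free case.

\begin{lemma}\label{sep}
If $F$ is simplifying, then $\M(F,c)$ is a separated algebraic space.
\end{lemma}

\begin{proof}
Take two families $(\mathcal E,\phi)$ and $(\mathcal E',\phi')$ over a scheme $S$ of finite type. Consider pairs consisting of a homomorphism $f\colon\mathcal E\to\mathcal E'$ and a scalar $\tau$ with $\phi'\circ f|_D=\tau\phi$. By \cite[7.7.8]{EGA} they are represented by $\Spec\Sym\mathcal Q$ for a coherent sheaf $\mathcal Q$ on $S$. By hypothesis the linear form $\tau$ is injective on each closed fibre, so it generates $\mathcal Q$. The locus $\tau=1$ is therefore a closed subscheme of $S$. On this locus $f$ is fibrewise injective, since it is an isomorphism along $D$. It is then an isomorphism, because the Chern characters agree. Thus the diagonal of $\M(F,c)$ is a closed immersion.
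\end{proof}

Let $H$ be ample and let $\delta>0$ be rational. A framed sheaf is \emph{$(H,\delta)$-stable} if
\begin{align}
\mu_H(G)&<\mu_H(E)-\delta/r&&\text{for }0\ne G\subset E(-D),\label{st1}\\
\mu_H(G)-\delta/\rk G&<\mu_H(E)-\delta/r&&\text{for }G\subset E,\ 0<\rk G<r.\label{st2}
\end{align}

\begin{thm}[\cite{HL1,HL2}; see {\cite[Section 2]{BM}}]\label{HL}
The $(H,\delta)$-stable framed sheaves with Chern character $c$ have a quasi-projective fine moduli space.
\end{thm}

One more notion is needed for curves of self-intersection zero.

\begin{defin}
Let $D$ be smooth and irreducible with $D^2=0$. A ray of $F$ is a sequence of subsheaves $F_n\subset F$, $n\ge0$, of a fixed rank $0<\rho<r$ and with $\mu(F_n)\ge\mu(F)$, together with line bundles $\Lambda_n$ on $X$ such that
$$\Lambda_n|_D\simeq\det F_n,\qquad \Lambda_n\equiv\Lambda_0+t_nD,\qquad t_n\to+\infty .$$
\end{defin}

\section{Boundedness}\label{secbound}

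For $P^2>0$ the following proposition is Lehn's boundedness theorem on a surface (see \cite[Section 2]{BM}). The point is that it also applies when $P^2=0$.

\begin{prop}\label{bound}
Let $P$ be a nef divisor on $D$. Let $\mathcal S\subset N^1(X)$ be the set of classes $c_1(E')$, where $E'$ is a saturated subsheaf of a framed sheaf $E$ with $0<\rk E'<r$ and $\mu_P(E')\ge\mu_P(E)$. Assume that $P^2>0$, or that $\mathcal S$ lies in finitely many translates of linear subspaces not containing $P$. Then $\M(F,c)$ is of finite type for every $c$.
\end{prop}

\begin{proof}
Fix an ample divisor $H$, put $m=H\cdot P>0$, and consider the quadratic form
$$q(\xi)=\frac2m(\xi\cdot H)(\xi\cdot P)-\xi^2$$
on $N^1(X)$. If $\xi=\eta+tP$ with $\eta\cdot H=0$, then $q(\xi)=t^2P^2-\eta^2$. By the Hodge index theorem $q$ is positive semidefinite. It is definite if $P^2>0$, and otherwise its kernel is spanned by $P$.

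Let $E$ be a framed sheaf with Chern character $c$, and let $0=E_0\subset\dots\subset E_s=E$ be its Harder--Narasimhan filtration with respect to $H$. Put
$$r_j=\rk E_j/E_{j-1},\qquad\zeta_j=c_1(E_j)-\frac{\rk E_j}{r}c_1(E),\qquad\xi_j=\frac{\zeta_j-\zeta_{j-1}}{r_j}.$$
The gaps between consecutive slopes are $\gamma_j=(\xi_j-\xi_{j+1})\cdot H>0$. The Bogomolov inequality \cite[Theorem 3.4.1]{HLbook}, applied to each factor, gives $\sum r_j\xi_j^2\ge-\kappa$ with $\kappa=c_1(E)^2/r-2\ch_2(E)$. Since $\zeta_0=\zeta_s=0$, summation by parts yields
\begin{equation}\label{key}
Q:=\sum_{j=1}^s r_jq(\xi_j)\le\kappa+\frac2m\sum_{j=1}^{s-1}\gamma_j\,(\zeta_j\cdot P).
\end{equation}

In what follows the implied constants do not depend on $E$. The numbers $\zeta_j\cdot P$ lie in $\frac1r\mathbb Z$, and they are bounded above because $E_j|_D\subset F$. Suppose that $0<j<s$ and $\zeta_j\cdot P\ge0$. By hypothesis $\zeta_j$ lies in one of finitely many translates of subspaces on which $q$ is definite. Moreover $q(\zeta_j)\le rQ$ by the Cauchy--Schwarz inequality. Hence
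$$\gamma_j\le\mu_H(E_j)-\mu_H(E/E_j)\le2\,\zeta_j\cdot H=O(1+\sqrt Q).$$
Substituting this in \eqref{key}, we get
$$Q+\frac2{mr}\sum_{\zeta_j\cdot P<0}\gamma_j=O(1+\sqrt Q).$$
So $Q$ is bounded, and then all the $\gamma_j$ are bounded. Thus $\mu_{\max}(E)$ is bounded above. Torsion-free sheaves with fixed Hilbert polynomial and bounded $\mu_{\max}$ form a bounded family \cite[Theorem 3.3.7]{HLbook}.
\end{proof}

\begin{corol}\label{boundtriv}
Let $F$ be trivial, and let $D$ be admissible by means of the nef divisor $P$. Then $\M(F,c)$ is of finite type. If $P\cdot D=0$, then $F$ is strongly simplifying.
\end{corol}

\begin{proof}
We use the following observation. Let $L$ be a line bundle on $X$ with $L\cdot P\le0$, and suppose that $L|_{D_P}$ has a section which is nonzero on every component. Then $L$ has degree zero on each of these components. So the section vanishes nowhere, and $L|_{D_P}$ is trivial.

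Let $E'$ be as in Proposition \ref{bound}. A general linear combination of the maximal minors of $E'|_D\to\cO_D^r$ is a section of $(\det E')^{-1}|_D$ which is nonzero on every component. Hence $\det E'$ is trivial on $D_P$. The line bundles which are trivial on $D_P$ span a rational subspace of $N^1(X)$, and by admissibility this subspace does not contain $P$. So Proposition \ref{bound} applies.

Now let $P\cdot D=0$. Then $P$ is orthogonal to all components of $D$, and $D_P$ is a union of connected components of $D$. If $F$ is not strongly simplifying, then some $\cO_D(-D')$, with $D'\geq D$ supported on $D$, has a section which is nonzero on every component. By the observation, $\cO(D')$ is trivial on $D_P$. The same holds for $\cO(D'')$, where $D''\ne0$ is the part of $D'$ supported on $D_P$. Thus $D''^2=D''\cdot P=P^2=0$, and the Hodge index theorem gives $D''\equiv tP$ with $t>0$. This contradicts admissibility.
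\end{proof}

For the next corollary we use Faltings' theorem \cite{Fa}: a closed subset of a complex abelian variety meets a finitely generated subgroup in a finite union of cosets of subgroups.

\begin{corol}\label{boundray}
Let $D$ be smooth and irreducible with $D^2=0$. If $F$ has no ray, then $\M(F,c)$ is of finite type.
\end{corol}

\begin{proof}
Let $J$ be the cokernel of $\Pic^0(X)\to\Pic(D)$. Its connected components are translates of an abelian variety, and restriction defines a homomorphism $\NS(X)\to J$. Fix $0<\rho<r$. The subsheaves of $F$ of rank $\rho$ and slope at least $\mu(F)$ are parametrized by finitely many projective Quot schemes. Their determinants therefore form a closed subset $W_\rho$ of finitely many components of $J$.

By Faltings' theorem, the inverse image of $W_\rho$ in $\NS(X)$ is a finite union of cosets $a+\Gamma$. As $\rho$ varies, these cosets cover the set $\mathcal S$ for $P=D$. Every class in $a+\Gamma$ is represented by a line bundle whose restriction is the determinant of one of the above subsheaves. If the real span of $\Gamma$ contained $D$, there would be $\gamma\in\Gamma$ with $\gamma\equiv tD$ and $t>0$. The classes $a+n\gamma$ would then give a ray. Hence Proposition \ref{bound} applies.
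\end{proof}

\section{Quasi-projective moduli spaces}\label{secqp}

\begin{thm}\label{main}
Let $X$ be a smooth projective surface, $D\ne0$ an effective divisor, and $F$ a vector bundle on $D$. Assume one of the following:
\begin{enumerate}
\item[(a)] $w_P(F)<P\cdot D$ for some nef divisor $P$ on $D$;
\item[(b)] $D$ is good and $F$ is strongly simplifying;
\item[(c)] $D$ is admissible and $F$ is trivial;
\item[(d)] $D$ is smooth and irreducible, $D^2=0$, and $F$ satisfies \eqref{nev} and has no ray.
\end{enumerate}
Then, for every $c\in H^*(X,\QQ)$, the framed sheaves with Chern character $c$ have a quasi-projective fine moduli space $\M(F,c)$. In case {\rm(a)} they are all $(H,\delta)$-stable for suitable $H$ and $\delta$ depending on $c$.
\end{thm}

The hypothesis of \cite[Theorem 3.1]{BM} is that $D$ is big and nef, and that there is $0\le A_0<D^2/r$ with $\mu_D(F')\le\mu_D(F)+A_0$ for all locally free $F'\subset F$ of constant positive rank. This implies $\mu_D(F/F'')\ge\mu_D(F)-(r-1)A_0$, and hence $w_D(F)\le rA_0<D^2$. So that theorem is contained in case (a).

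The proof of Theorem \ref{main} rests on two propositions.

\begin{prop}\label{slope}
If $w_P(F)<P\cdot D$, then for every $c$ there are $H$ and $\delta$ such that all framed sheaves with Chern character $c$ are $(H,\delta)$-stable.
\end{prop}

\begin{proof}
These sheaves form a bounded family by Proposition \ref{bound}. Indeed, if $P\cdot D>0$ then $D$ is good, and if $P\cdot D=0$ then $w_P(F)<0$, so that $\mathcal S$ is empty.

Let $E$ run through this family, and $E'$ through the saturated subsheaves of $E$ with $0<\rk E'<r$. Fix an ample divisor $L$. By boundedness, $\mu_L(E')-\mu_L(E)$ and $\mu_L(E)-\mu_L(E/E')$ are at most some constant $A$. For $H=L+nP$ put
$$\alpha=\max\big(0,\sup(\mu_H(E')-\mu_H(E))\big),\qquad\beta=\max\big(0,\sup(\mu_H(E)-\mu_H(E/E'))\big).$$
One of the two suprema is positive if and only if the other is. For $n\gg0$ we therefore have
$$\alpha+\beta\le\max\big(0,\,nw_P(F)+2A\big)<nP\cdot D+L\cdot D=H\cdot D .$$
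Choose $\delta$ with $\beta<\delta/r<H\cdot D-\alpha$. A nonzero subsheaf $G\subset E(-D)$ has $\mu_H(G)\le\mu_H(E)+\alpha-H\cdot D$, which gives \eqref{st1}. A subsheaf $G\subset E$ of rank $0<\rho<r$ has
$$\mu_H(G)-\mu_H(E)\le\frac{r-\rho}{\rho}\,\beta<\Big(\frac1\rho-\frac1r\Big)\delta,$$
which is \eqref{st2}.
\end{proof}

\begin{prop}\label{gauge}
Let $D$ be arbitrary and let $F$ be strongly simplifying. Then $\M(F,c)$ is a separated scheme, and each of its quasi-compact open subschemes is quasi-projective.
\end{prop}

\begin{proof}
By Lemma \ref{sep}, $\M(F,c)$ is a separated algebraic space. We may assume that it is nonempty, and we fix a framed sheaf $E_0$. We shall identify every framed sheaf with $E_0$, in a canonical way and to arbitrarily high order, at a point of $D$.

\emph{Step 1: a chain of thickenings.} Put $D_0=D$. Given $D_j$, the vector space $\Hom(F,F(-D_j))$ is the union of finitely many subspaces, each consisting of the maps that vanish on a given component. So there is a single component $C_j$ on which all these maps vanish. Put $D_{j+1}=D_j+C_j$. Choose a point $p$ on a component which occurs infinitely often. Each infinitesimal neighbourhood $Y$ of $p$ in $X$ is then contained in $D_n$ for some $n\ge1$.

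Fix such $Y$ and $n$, and put $Z=D_n+D$. Cover $Z$ by finitely many affine open subschemes $U_a$. For $D\le D'\le Z$, let $K^\bullet(D')$ be the \v Cech complex of $\END(E_0)(-D')/\END(E_0)(-Z)$ for this cover, with differential $\partial$. We claim that for $j<n$
\begin{equation}\label{strict}
\alpha\in K^0(D),\quad\partial\alpha\in K^1(D_j+D)\quad\Longrightarrow\quad\alpha\in K^0(D_{j+1}).
\end{equation}
Indeed, suppose that $\alpha\in K^0(D_i)$ with $i\le j$. Modulo $K^0(D_i+D)$ it defines a homomorphism $F\to F(-D_i)$. This vanishes on $C_i$, so $\alpha\in K^0(D_{i+1})$. The claim follows by induction.

By \eqref{strict}, the rule $\partial\alpha\mapsto\alpha$ defines a linear map $\partial K^0(D)\to K^0(D)/K^0(D_n)$. Lift it to $K^0(D)$, and compose it with a projection $K^1(D)\to\partial K^0(D)$ which preserves the finite chain of subspaces $K^1(D_j+D)$. We obtain a $\C$-linear map $\pi\colon K^1(D)\to K^0(D)$ with
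\begin{equation}\label{pi}
\pi\partial\alpha\equiv\alpha\bmod K^0(D_n),\qquad\pi K^1(D_j+D)\subset K^0(D_{j+1})\quad(j<n).
\end{equation}

\emph{Step 2: gauge fixing.} Let $\mathcal E$ be a family of framed sheaves over $S=\Spec R$. A \emph{chart} is a collection of isomorphisms $g_a\colon E_0|_{U_a}\otimes R\to\mathcal E|_{U_a\times S}$ compatible with the framings. Charts exist because $U_a\times S$ is affine, both sheaves are locally free on it, and the ideal of $D$ in $Z$ is nilpotent. Put $x(g)=(g_a^{-1}g_b-1)\in K^1(D)\otimes R$. We call $g$ \emph{normal} if $\pi x(g)\in K^0(D_n)\otimes R$.

Any other chart has the form $g'=g(1+\alpha)$ with $\alpha\in K^0(D)\otimes R$. Suppose that $\alpha\in K^0(D_j)\otimes R$ with $j<n$. Then $x(g')\equiv x(g)+\partial\alpha$ modulo $K^1(D_j+D)\otimes R$, and \eqref{pi} gives
\begin{equation}\label{move}
\pi x(g')\equiv\pi x(g)+\alpha\mod K^0(D_{j+1})\otimes R .
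\end{equation}
Taking $\alpha=-\pi x(g)$ repeatedly, we reach a normal chart in $n$ steps. If $g$ and $g'$ are both normal, then \eqref{move} shows by induction on $j$ that $\alpha\in K^0(D_n)\otimes R$. So all normal charts agree on $D_n\times S$. Fixing an index $a$ with $p\in U_a$, we obtain an isomorphism
\begin{equation}\label{triv}
\mathcal E|_{Y\times S}\simeq E_0|_Y\otimes\cO_S .
\end{equation}
By uniqueness it is compatible with base change and with isomorphisms of families. It therefore exists over any base.

\emph{Step 3: a map to a Grassmannian.} Let $M\subset\M(F,c)$ be open and quasi-compact, and let $\cO_X(1)$ be very ample. Choose $m$ such that $E(m)$ is $0$-regular for all $E$ in $M$. Let $N_E$ be the kernel of the surjection $H^0(E(m))\otimes\cO_X\to E(m)$. Choose $m'\ge0$ such that all the sheaves $N_E(m')$ are globally generated.

The locus in $M$ where $H^0(E(m+m'))\to H^0(E(m+m')|_Y)$ is not injective is closed, and it decreases as $Y$ grows. No closed point lies in all these loci, because the sheaves are torsion-free. As $M$ is Noetherian, we can choose $Y$ so that the locus is empty. The framing and \eqref{triv} then give injections
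$$H^0(E(m))\longrightarrow H^0(E_0(m)|_Y)\oplus H^0(F(m)).$$
Their images define a morphism from $M$ to a Grassmannian.

Suppose that $E$ and $E'$ have the same image $\Gamma$. Then $E(m)$ and $E'(m)$ are quotients of $\Gamma\otimes\cO_X$, compatibly with their maps to $E_0(m)|_Y\oplus F(m)$. Hence the map $N_E\to E'(m)$ vanishes on $Y$. By the choice of $m'$ and $Y$ it is zero. By symmetry $N_E=N_{E'}$, so $E$ and $E'$ are isomorphic as framed sheaves.

Our morphism is thus quasi-finite and separated. It is therefore quasi-affine \cite[Th\'eor\`eme A.2]{LMB}, and $M$ is a quasi-projective scheme.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Case (a) follows from Proposition \ref{slope} and Theorem \ref{HL}. Cases (b) and (d) follow from Proposition \ref{gauge}, together with Proposition \ref{bound} and Corollary \ref{boundray} respectively. In case (c), let $P$ be as in Definition \ref{adm}. If $P\cdot D>0$ we are in case (a), since $w_P(\cO_D^r)\le0$. If $P\cdot D=0$ we apply Corollary \ref{boundtriv} and Proposition \ref{gauge}.
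\end{proof}

\begin{corol}\label{smooth}
Let $D$ be smooth and irreducible. Then $\M(F,c)$ is a quasi-projective scheme for every $c$ in each of the following cases:
\begin{enumerate}
\item $\mu_{\max}(F)-\mu_{\min}(F)<D^2$;
\item $D^2=0$ and $F$ is stable;
\item $D^2=0$, $D$ is admissible, and $F$ is semistable and satisfies \eqref{nev}.
\end{enumerate}
\end{corol}

\begin{proof}
The first two cases are instances of (a). In the third, a subsheaf of $F$ of slope at least $\mu(F)$ has slope $\mu(F)$, and its Jordan--H\"older factors are among those of $F$. Such subsheaves have only finitely many determinants. A ray would thus contain two terms with $t_n\ne t_m$ and $\Lambda_n|_D\simeq\Lambda_m|_D$, contrary to admissibility. So (d) applies.
\end{proof}

\section{Unbounded families}\label{secunb}

We now show that neither admissibility in (c) nor the absence of rays in (d) can be weakened. The following extension lemma, proved by the usual elementary transformations, will also be used in Section \ref{secns}.

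\begin{lemma}\label{extend}
Let $D$ be smooth and irreducible, and let $Z=D$ or $Z=2D$. Let $T$ be a vector bundle of rank $\rho$ on $Z$, and $\Lambda$ a line bundle on $X$ with $\Lambda|_Z\simeq\det T$. Then there is a vector bundle $A$ on $X$ with $A|_Z\simeq T$ and $\det A\simeq\Lambda$. Moreover:
\begin{enumerate}
\item if $T$ and $\Lambda$ vary in bounded families, then $A$ can be chosen in a bounded family;
\item if $\rho\ge2$ and $B$ is a given vector bundle on $X$, then $A$ can be chosen with $\Hom(A,B)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $\rho\ge2$. Take $n\gg0$ and a general map $\iota\colon T\to\cO_Z(n)^\rho$. By Bertini's theorem $\det\iota$ has simple zeros on $D$. So $\iota$ is injective with cokernel $\cO_\Delta$, where $\Delta\subset Z$ is the zero scheme of $\det\iota$. The section $\det\iota$ lifts to a section of $\Lambda^{-1}(\rho n)$ on $X$, and a general lift defines a smooth connected curve $C$ with $C\cap Z=\Delta$.

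Let $\mathcal L$ be a line bundle of large degree on $C$. Since $\rho\ge2$, a general lift of $\cO_X(n)^\rho\to\cO_\Delta\simeq\mathcal L|_\Delta$ to a map $\cO_X(n)^\rho\to\mathcal L$ is surjective. Its kernel $A$ is locally free with determinant $\Lambda$. As $C$ and $Z$ have no common component, restriction to $Z$ preserves exactness here, and $A|_Z\simeq T$.

In (1) we can choose $n$ and $\deg\mathcal L$ uniformly, so the bundles $A$ are parametrized by finitely many Quot schemes. In (2) we take $n$, and then $\deg\mathcal L$, so large that $\Hom(\cO_X(n),B)$ and $\Ext^1(\mathcal L,B)=H^0(C,\mathcal L^{-1}\otimes B(C))$ vanish.
\end{proof}

\begin{thm}\label{unbounded}
In each of the following cases $\M(F,c)$ fails to be of finite type for some $c$:
\begin{enumerate}
\item $D$ is not admissible, and $F$ is trivial of rank $r\ge2$;
\item $D$ is smooth and irreducible, $D^2=0$, $\det F$ extends, and $F$ has a ray.
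\end{enumerate}
\end{thm}

\begin{proof}
Let $H$ be ample. It suffices to find framed sheaves $E_n$ with fixed $c_1$, with $\ch_2(E_n)$ bounded below, and with $\mu_{\max}(E_n)\to\infty$. Their Chern characters can then be made equal by passing to subsheaves of finite colength which agree with $E_n$ near $D$.

(1) The intersection form on the components of $D$ is negative semidefinite. Otherwise some divisor supported on $D$ has positive square. Replacing its coefficients by their absolute values does not decrease the square, so we may take it effective. The positive part of its Zariski decomposition then shows that $D$ is good, a contradiction.

Write $D=D^0+D^-$, where $D^-$ is the union of the connected components on which the form is negative definite. Each connected component of $D^0$ carries a nonzero divisor of square zero, which we may again take effective. By semidefiniteness this divisor is orthogonal to all components of $D$. It is therefore nef, and its support is the whole connected component. Thus, if $D^0\ne0$, there is a nef divisor $P$ on $D$ with $P\cdot D=0$ and $D_P=D^0$.

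Choose a divisor $N$ supported on $D^-$ such that $-N$ is ample on $D^-$ and every line bundle on $D^-$ numerically equivalent to $-N$ is globally generated. (If $D^-=0$, take $N=0$.) We define line bundles $L_n$ as follows.
\begin{itemize}
\item If $D^0\ne0$, then, since $D$ is not admissible, there is $L\equiv tP$ with $t>0$ which is trivial on $D^0$. Put $L_n=L^n(N)$, so that $L_n^2=N^2$.
\item If $D^0=0$, let $H'$ be the projection of $H$ to the orthogonal complement of the components of $D$. Then $H'\cdot H=H'^2>0$. Let $L$ be a positive integral multiple of $H'+\epsilon N$ for a small rational $\epsilon>0$, and put $L_n=L^n$.
\end{itemize}
In both cases $L_n\cdot H\to\infty$, the numbers $L_n^2$ are bounded below, and $L_n^{-1}|_D$ is globally generated for large $n$. Two general sections give an exact sequence
$$0\to L_n|_D\to\cO_D^2\to L_n^{-1}|_D\to0 .$$
For large $n$ we have $H^2(X,L_n^{\otimes2}(-D))=0$ by Serre duality. So this sequence is the restriction of an extension $0\to L_n\to E'_n\to L_n^{-1}\to0$ on $X$. The bundles $E_n=E'_n\oplus\cO_X^{r-2}$ have $c_1=0$ and $\ch_2=L_n^2$, and they contain $L_n$.

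(2) Let $(F_n,\Lambda_n)$ be a ray of rank $\rho$. Put $\rho'=r-\rho$, and let $\Lambda$ extend $\det F$. The classes in $\NS(X)$ numerically proportional to $D$ form a finitely generated group of rank one. After passing to a subsequence, we may thus assume that $\Lambda_n$ is algebraically equivalent to $\Lambda_0(k_n\rho\rho'D)$ for integers $k_n\to\infty$.

We may replace $F_n$ by any subsheaf of its saturation with the same rank and determinant. So we may assume that $F/F_n\simeq Q_n\oplus\cO_{\Delta_n}$, with $Q_n$ locally free and $\Delta_n$ an effective divisor on $D$. Choose vector bundles $Q'_n\supset Q_n$ with $Q'_n/Q_n\simeq\cO_{\Delta_n}$. The $F_n$ all have the same degree. Hence the $F_n$, the $Q'_n$, and their twists by line bundles of degree zero form bounded families. By Lemma \ref{extend} there are bounded families of vector bundles $A_n,B'_n$ on $X$ with
\begin{align*}
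A_n|_D&\simeq F_n(-k_n\rho'D),&\det A_n&\simeq\Lambda_n(-k_n\rho\rho'D),\\
B'_n|_D&\simeq Q'_n(k_n\rho D),&\det B'_n&\simeq\Lambda\otimes(\det A_n)^{-1}.
\end{align*}
Let $B_n$ be the kernel of $B'_n\to\cO_{\Delta_n}$. Since $\mathcal Tor_1(\cO_{\Delta_n},\cO_D)\simeq\cO_{\Delta_n}$, we have $B_n|_D\simeq(F/F_n)(k_n\rho D)$.

Put $A=A_n(k_n\rho'D)$ and $B=B_n(-k_n\rho D)$. The group $\Ext^2(B,A(-D))$ is dual to $\Hom(A_n,B_n\otimes\omega_X(D-k_nrD))$, which vanishes for large $n$ by boundedness. Hence the map
$$\Ext^1_X(B,A)\to\Ext^1_X(B,A|_D)=\Ext^1_D(F/F_n,F_n)$$
is surjective. So there is an extension $E_n$ of $B$ by $A$ with $E_n|_D\simeq F$. It has determinant $\Lambda$, it contains a subsheaf of determinant $\Lambda_n$, and
$$\ch_2(E_n)=\ch_2(A_n)+\ch_2(B_n)+k_n\rho\rho'\big(\mu(F_n)-\mu(F/F_n)\big)$$
is bounded below.
\end{proof}

Theorems \ref{main} and \ref{unbounded} together give the two criteria announced in the introduction.

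\begin{corol}\label{trivial}
Let $D\neq 0$ be any effective divisor, and let $r\ge2$. Then $\M(\cO_D^r,c)$ is a quasi-projective scheme for every $c$ if and only if $D$ is admissible.
\end{corol}

\begin{corol}\label{nevins}
Let $D$ be smooth and irreducible, let $F$ satisfy \eqref{nev}, and assume that $\det F$ extends. Then $\M(F,c)$ is quasi-projective for every $c$ if and only if either $D^2>0$, or $D^2=0$ and $F$ has no ray.
\end{corol}

Here \eqref{nev} forces $D^2\ge0$. If $\det F$ does not extend, there are no framed sheaves.

\section{Moduli spaces that are not schemes}\label{secns}

\begin{thm}\label{nonscheme}
Let $D\subset X$ be a smooth irreducible curve of genus $g$, with $D^2>0$, $g\ge2$ and $g>h^1(\cO_X)$. There are a simplifying bundle $F$ on $D$ with $\mu_{\max}(F)-\mu_{\min}(F)=D^2$ and a class $c$ such that $\M(F,c)$ is a separated algebraic space of finite type which is not a scheme. Its open subspace of framed vector bundles is not a scheme either. If $g\ge4$, one can take $F$ of rank $10$.
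\end{thm}

The construction uses the space $\fs$ of skew-symmetric $3\times3$ matrices. Every nonzero element of $\fs$ has rank two, and this will make $F$ simplifying. On the other hand, the next lemma shows that invariance under $\fs$ is in one respect as restrictive as invariance under all matrices.

Let $V=\C^3\otimes\C^2=V_2\oplus V_1$, with $V_1=V_2=\C^3$. For a $3\times3$ matrix $x$, define $n(x)\in\SL(V)$ by $n(x)(v_2,v_1)=(v_2+xv_1,v_1)$. Consider the subgroups $U=n(\fs)$ and $K=1\otimes\SL_2$ of $\SL(V)$.

\begin{lemma}\label{inv}
Let $f$ be a regular function on $\SL(V)$ which is left $U$-invariant and right $K$-invariant. Then $f(n(x))=f(\id)$ for every $3\times3$ matrix $x$.
\end{lemma}

\begin{proof}
Let $\SL(V)$ act on functions by $(h\cdot f)(\sigma)=f(h^{-1}\sigma)$. Let $(a_i)$ and $(b_i)$ be the standard bases of $V_2$ and $V_1$. For $i<j$, let $\SL_2$ act on $V$ in the standard way on the two ordered pairs $(a_j,b_i)$ and $(-a_i,b_j)$, fixing the other two basis vectors. Its upper unipotent subgroup lies in $U$. Its diagonal torus $h_{ij}(t)$ multiplies $a_i,a_j$ by $t$ and $b_i,b_j$ by $t^{-1}$.

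The function $f$ is a sum of highest weight vectors for this $\SL_2$, so only nonnegative weights of $h_{ij}$ occur in $f$. The three tori commute, so the same is true for $\lambda=h_{12}h_{13}h_{23}$. Now $\lambda(t)$ acts by $t^2$ on $V_2$ and by $t^{-2}$ on $V_1$, so it lies in $K$. Therefore
$$(\lambda(t)\cdot f)(n(x))=f\big(\lambda(t)^{-1}n(x)\lambda(t)\big)=f(n(t^{-4}x)).$$
The left side is a polynomial in $t$, and the right side is a polynomial in $t^{-1}$ with constant term $f(\id)$. Both are thus equal to $f(\id)$.
\end{proof}

\begin{lemma}\label{det}
Let $D$ be smooth and irreducible with $D^2>0$. Let $E,E'$ be torsion-free sheaves, locally free along $D$, with $\mu_{\min}(E|_D)\ge0\ge\mu_{\max}(E'|_D)$. If $f\colon E\to E'$ is nonzero, then $f|_D$ is nonzero and the determinant of its image extends.
\end{lemma}

\begin{proof}
Let $I$ be the image of $f$, and $I'$ its saturation in $E'$. Since $(\ker f)|_D\subset E|_D$, we have $c_1(I)\cdot D\ge0$. Since $I'|_D\subset E'|_D$, we have $c_1(I')\cdot D\le0$. The class $c_1(I')-c_1(I)$ is represented by the divisorial part of the support cycle of $I'/I$. As $D$ is nef and $D^2>0$, both intersection numbers vanish and $D$ is not contained in this support. The image of $f|_D$ is therefore a subsheaf of $I'|_D$ of full rank. Being a quotient of $E|_D$, it has degree at least $0=\deg I'|_D$. So it equals $I'|_D$.
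\end{proof}

\begin{proof}[Proof of Theorem \ref{nonscheme}]
Put $Z=2D$.

\emph{Step 1: three auxiliary bundles.} The cokernel of $\Pic^0(X)\to\Pic^0(D)$ is an abelian variety of positive dimension, so it has infinitely many points of $3$-power order. The line bundles that extend form a finitely generated subgroup of it, and this subgroup has finite torsion. Hence there is $G\in\Pic^0(D)$ such that $G^{\otimes3}\simeq\Lambda|_D$ extends and $G$ does not. Then $G^{\otimes2}$ does not extend either. The map $\Pic(Z)\to\Pic(D)$ is surjective with divisible kernel, so $G$ lifts to a line bundle $\tilde G$ on $Z$ with $\tilde G^{\otimes3}\simeq\Lambda|_Z$.

If $g\ge4$, put $B=\cO_X$. Otherwise use Lemma \ref{extend} to choose a bundle $B$ of rank $3$ on $X$ such that $B|_D$ is stable with trivial determinant. In both cases $B|_D$ and $G$ are nonisomorphic stable bundles of degree zero. Thus $\Hom(G,B|_D)$, $\Hom(B|_D,G)$ and $\Hom(B|_Z,\tilde G)$ vanish, and
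$$\dim\Ext^1_D(B|_D,G)=(g-1)\rk B\ge3 .$$
The space $\Theta=\Ext^1_Z(B|_Z,\tilde G)$ surjects onto $\Ext^1_D(B|_D,G)$. Choose $e\in\C^3\otimes\Theta$ whose three entries have linearly independent images there.

By Lemma \ref{extend} there is a bundle $A$ on $X$ with
$$A|_Z=\C^3\otimes\tilde G,\qquad\Hom(A,B)=0,\qquad\Hom(A,B\otimes\omega_X(Z))=0 .$$
By Serre duality $\Ext^2(B,A(-Z))=0$, so the restriction map $\Ext^1_X(B,A)\to\C^3\otimes\Theta$ is surjective. Fix a linear section $s$ of it.

We also have $\End A=\C$. Indeed, an endomorphism restricts on $D$ to a constant matrix. Subtract an eigenvalue of this matrix. If the resulting endomorphism were nonzero, Lemma \ref{det} would show that $G$ or $G^{\otimes2}$ extends.

\emph{Step 2: the framing bundle.} Consider on $Z$ the extensions
$$0\to V_1\otimes\tilde G\to T_1\to B|_Z\to0,\qquad0\to V_2\otimes\tilde G\to T_2\to\fs\otimes B|_Z\to0,$$
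with classes $e\in V_1\otimes\Theta$ and $(w\mapsto we)\in\Hom(\fs,V_2\otimes\Theta)$. For $u\in\fs$ there is a unique map $\tilde u\colon T_1\to T_2$ which induces $u\colon V_1\to V_2$ on the subbundles and $b\mapsto u\otimes b$ on the quotients. The bundles $F_i=T_i|_D$ are semistable of degree zero. Put
$$F=F_2(D)\oplus F_1 .$$
It has rank $6+4\rk B$, and $\mu_{\max}(F)=D^2$, $\mu_{\min}(F)=0$.

A map $F_1\to F_2$ preserves the subbundles. It is determined by the matrix $x\colon V_1\to V_2$ and the element $w\in\fs$ that it induces on subbundles and quotients. Compatibility with the extension classes means that $xe=we$ on $D$, that is, $x=w$. Comparing slopes, we conclude that
\begin{equation}\label{hom}
\Hom(F,F(-D))=\Hom(F_1,F_2)=\{\tilde u|_D: u\in\fs\}.
\end{equation}
For $u\ne0$ the kernel of $\tilde u|_D\colon F_1\to F_2$ is isomorphic to $G$. So its image has determinant $G^{\otimes2}$, which does not extend. Lemma \ref{det}, applied to $E$ and $E'(-D)$ for framed sheaves $E$ and $E'$, now shows that $F$ is simplifying. By Lemma \ref{sep} and Proposition \ref{bound}, each $\M(F,c)$ is a separated algebraic space of finite type.

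\emph{Step 3: a family parametrized by $\SL(V)$.} Put $W=\fs\oplus\C$. The bundle $T=T_2\oplus T_1$ is the extension of $W\otimes B|_Z$ by $V\otimes\tilde G$ with class
$$\eta\in\Hom(W,V\otimes\Theta),\qquad\eta(w,\tau)=(we,\tau e).$$
For $\sigma\in\SL(V)$ let
$$0\to A\otimes\C^2\to\tilde E_\sigma\to W\otimes B\to0$$
be the extension on $X$ with class $(s\otimes1_{\C^2})\circ(\sigma^{-1}\otimes1_\Theta)\circ\eta$. Its restriction to $Z$ has class $\sigma^{-1}\eta$. So there is a unique isomorphism $\psi_\sigma\colon\tilde E_\sigma|_Z\to T$ which induces $\sigma$ on $V\otimes\tilde G$ and the identity on $W\otimes B|_Z$.

Let $\mathcal I$ be the ideal of $D$ in $Z$, and put $T'=T_2(D)\oplus\mathcal I\,T_1(D)\subset T(D)$. Let $E_\sigma\subset\tilde E_\sigma(D)$ be the inverse image of $T'$ under $\psi_\sigma$. It is the kernel of a surjection $\tilde E_\sigma(D)\to F_1(D)$, hence locally free. Since $E_\sigma(-D)$ contains $\tilde E_\sigma(-D)$, the map $\psi_\sigma$ induces a framing
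$$E_\sigma|_D\simeq T'/\mathcal IT'=F_2(D)\oplus F_1=F .$$
The extension class is a regular function of $\sigma$, so these constructions can be carried out on $X\times\SL(V)$. We obtain a morphism
$$\Phi\colon\SL(V)\to\M(F,c),\qquad c=\ch(E_\sigma),$$
with values in the locus of vector bundles.

\emph{Step 4: $\Phi$ is left $U$-invariant and right $K$-invariant.} An element $k\in K$ commutes with $s\otimes1$. So there is an isomorphism $\theta\colon\tilde E_{\sigma k}\to\tilde E_\sigma$ which induces $k$ on $A\otimes\C^2$ and the identity on $W\otimes B$. By uniqueness $\psi_\sigma\theta=\psi_{\sigma k}$, and thus $\Phi(\sigma k)=\Phi(\sigma)$.

For $u\in\fs$, define $u_W\in\GL(W)$ by $u_W(w,\tau)=(w+\tau u,\tau)$. Then $\eta u_W=n(u)\eta$. So there is an isomorphism $\theta\colon\tilde E_\sigma\to\tilde E_{n(u)\sigma}$ which induces the identity on $A\otimes\C^2$ and $u_W$ on $W\otimes B$. Comparing the maps induced on subbundles and quotients gives $\psi_{n(u)\sigma}\theta=(1+\tilde u)\psi_\sigma$. The automorphism $1+\tilde u$ of $T(D)$ preserves $T'$ and acts trivially on $T'/\mathcal IT'$. Hence $\Phi(n(u)\sigma)=\Phi(\sigma)$.

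\emph{Step 5: if $\Phi(n(x))=\Phi(\id)$, then $x\in\fs+\C\cdot1$.} The subsheaf $\tilde E_\sigma\subset E_\sigma$ is the kernel of $E_\sigma\to F\to F_2(D)$. So an isomorphism of framed bundles induces an isomorphism $\theta\colon\tilde E_{n(x)}\to\tilde E_{\id}$. The identifications $E_\sigma(-D)/\tilde E_\sigma(-D)=F_2$ and $\tilde E_\sigma/E_\sigma(-D)=F_1$ are determined by the framing. Therefore $\psi_{\id}\,\theta\,\psi_{n(x)}^{-1}$ restricts on $D$ to an automorphism of $F_2\oplus F_1$ which is the identity on the subbundle $F_2$ and on the quotient $F_1$. By \eqref{hom} it equals $1+\tilde u|_D$ for some $u\in\fs$.

Since $\Hom(A,B)=0$ and $\End A=\C$, the map $\theta$ acts on $A\otimes\C^2$ by some $k\in1\otimes\GL_2$. On $V\otimes G$ we get $k\,n(x)^{-1}=n(u)$. So $n(u+x)\in1\otimes\GL_2$, which means that $u+x$ is a scalar matrix.

\emph{Step 6: conclusion.} Suppose that $\Phi(\id)$ has an affine Zariski open neighbourhood $M_0$. The open set $\Phi^{-1}(M_0)$ contains some $n(x)$ with $x\notin\fs+\C\cdot1$. By Step 5 there is a regular function on $M_0$ which takes different values at $\Phi(\id)$ and $\Phi(n(x))$. By Step 4 its pullback is a $U\times K$-invariant rational function on $\SL(V)$, and it is regular at $\id$.

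The coordinate ring of $\SL(V)$ is factorial and its units are constant. Write the pullback as $f_1/f_2$ with $f_1,f_2$ coprime, so that $f_2(\id)\ne0$. The group $U\times K$ acts on each $f_i$ by a character. It has no nontrivial characters, so $f_1$ and $f_2$ are invariant. By Lemma \ref{inv}, $f_1/f_2$ takes the same value at $\id$ and at $n(x)$. This is a contradiction. Hence no open neighbourhood of $\Phi(\id)$ is a scheme.
\end{proof}

\section{Examples}

\subsection{Plane curves}
Let $D\subset\PP^2$ be smooth of degree $d$, and let $F=\cO_D(a)\oplus\cO_D^{r-1}$ with $a\ge0$ and $r\ge2$. The hypothesis of \cite{BM} holds when $a<d/(r-1)$, while Corollary \ref{smooth} applies when $a<d$. For $a\ge d$ the framed bundle $\cO(a)\oplus\cO^{r-1}$ has nontrivial automorphisms. Theorem \ref{nonscheme} applies to every smooth plane curve of degree $d\ge4$, and gives a bundle of rank $10$ when $d\ge5$.

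\subsection{The plane blown up at nine points}
Let $X$ be the blow-up of $\PP^2$ at nine points of a smooth cubic, and let $D$ be the strict transform of the cubic. Then $D^2=0$, so $D$ is not good. Since $\Pic^0(X)=0$, the curve $D$ is admissible exactly when $\cO_D(D)$ is not torsion. This is therefore the exact condition for all the spaces $\M(\cO_D^r,c)$, $r\ge2$, to be quasi-projective. For a stable framing bundle the moduli spaces are quasi-projective for every position of the nine points.

\subsection{Ruled surfaces over an elliptic curve}
Let $\pi\colon X=\PP(\cO\oplus N)\to\Sigma$, where $\Sigma$ is an elliptic curve and $N$ is a nontorsion line bundle of degree zero. This is the geometry studied in \cite{Nev2}. There are disjoint sections $C_0$ and $C_\infty$ with normal bundles $N$ and $N^{-1}$. The trivial bundle on $C_0$ satisfies \eqref{nev}. However, $C_0$ is not admissible, because $\cO(C_0)\otimes\pi^*N^{-1}$ is trivial on it. So in each rank $r\ge2$ Nevins' scheme fails to be of finite type for some $c$. The divisor $C_0+C_\infty$ is admissible: a line bundle $\cO(tC_0)\otimes\pi^*L$ is trivial on both sections only if $L$ and $N^{t}$ are trivial. Framing along both sections thus gives quasi-projective moduli spaces.

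Finally, let $X=\PP(\mathcal V)$, where $\mathcal V$ is the nonsplit extension of $\cO_\Sigma$ by itself, and let $C$ be the section with trivial normal bundle. Then $C$ is not admissible, but $2C$ is. Indeed, $R\pi_*\cO(-C)=0$ gives $h^0(\cO_{2C}(C))=h^0(\mathcal V)=1$, whereas $h^0(\cO_{2C})=2$. So $\cO_{2C}(C)$ is a nonzero element of $\ker(\Pic(2C)\to\Pic(C))\simeq\C$, and it has infinite order. On the other hand, a line bundle which is numerically equivalent to $tC$ and trivial on $C$ is $\cO(tC)$. Hence the sheaves trivialized along $2C$ have quasi-projective fine moduli spaces, although $2C$ supports no big divisor and \eqref{nev} fails for every $k$.

\end{document}
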